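# Droplet-gas phases at finite gas density: binding threshold, re-entrance and dissolution in particle imbalanced mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the minority component of a three-dimensional attractive Bose mixture forms a droplet inside a gas of the majority component. We treat the coupled extended Gross-Pitaevskii functional without density locking or an ansatz. For gas density $n$ and minority number $N_2$, we prove that a localized ground state exists exactly when $n<n_c$ and $N_2\ge N_c(n)$, and that its onset is first order. Explicit two-sided bounds show that $N_c$ diverges as $(1-n/n_c)^{-2}$ and fix the prefactor. A dilute gas has the opposite effect: it lowers $N_c$ by a term proportional to $\sqrt{n/\ln(n_c/n)}$, whose coefficient we obtain. Droplet formation is therefore re-entrant in the gas density. A sum rule gives a corrected locking law, with an error bound independent of the droplet size. The same phase diagram governs wide harmonic traps and hard spheres.

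## I. Introduction

Attractive Bose mixtures can be stabilized against collapse by the Lee-Huang-Yang (LHY) energy [1], and the resulting droplets have been observed in $^{39}$K [2]. They are usually described by locking the two densities at the ratio $\sqrt{a_{22}/a_{11}}$, which leaves a single field.

This reduction fails for imbalanced populations, where the excess atoms form a gas around the droplet [3]. Pelayo *et al.* [4] explored these droplet-gas states with the coupled extended Gross-Pitaevskii equations (eGPEs) and a variational ansatz. They found that the core approximately obeys the locking ratio, that smaller boxes enhance the gas while barely affecting the core, and that the droplet disappears gradually as the attraction weakens. Their phase boundary was located by simulated expansion. The analysis has since been carried to two dimensions [5].

Two limits of this problem are understood. For an infinite amount of liquid, He *et al.* [6] obtained the coexistence line, its critical endpoint $n_c$, and a locking relation shifted by the gas density. Without a gas, the critical atom number has been studied in single-field models [1,7]. Related settings include impurity clusters in mean-field condensates [8] and mixed bubbles in repulsive mixtures [9]. To our knowledge, the binding threshold of a finite LHY droplet in a gas of finite density has not been determined.

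Here we prove that this threshold exists, bound it explicitly, and find its exact behavior at both ends of the coexistence range. We also show that it controls the trapped systems of Ref. [4] when the trap is wide. The critical density itself is that of Ref. [6].

Section II sets up the problem. Section III gives the phase diagram and the corrected locking law, Section IV treats the dilute gas, and Section V treats external confinement. We conclude in Section VI. Appendices A and B contain the supporting estimates.

## II. Droplet immersed in a majority gas

We use the homonuclear interaction energy density of Refs. [1,4],

$$
\tfrac12g_{11}n_1^2+\tfrac12g_{22}n_2^2+g_{12}n_1n_2+\frac{8m^{3/2}}{15\pi^2\hbar^3}(g_{11}n_1+g_{22}n_2)^{5/2},
\tag{1}
$$

with $g_{ij}=4\pi\hbar^2a_{ij}/m$, $a_{ii}>0$ and $\delta a=a_{12}+\sqrt{a_{11}a_{22}}<0$. With $\Sigma=a_{11}+a_{22}+2|a_{12}|$, define

$$
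b=\frac{a_{22}}{a_{11}},\qquad \theta=\frac{a_{22}+|a_{12}|}{\Sigma},\qquad K=\frac{\Sigma^2}{a_{12}^2-a_{11}a_{22}},\qquad k=K\theta^2,
$$

$$
\alpha=k-1=\frac{a_{22}K}{\Sigma},\qquad \beta=K(1-\theta)^2-1=\frac\alpha b,\qquad \gamma=K\theta(1-\theta)+1 .
$$

Then $\alpha,\beta>0$ and $\gamma=1+\sqrt{(1+\alpha)(1+\beta)}>2$. The density scale is

$$
n_c=\frac{\pi}{256\,\alpha^2a_{11}^3}.
\tag{2}
$$

We measure lengths in units of $(\alpha/8\pi a_{22}n_c)^{1/2}$ and energy densities in units of $g_{11}n_c^2/\alpha$. Taking moduli does not raise the energy, so we write $n_1=n_cu^2$ and $n_2=n_cv^2/b$ with $u,v\ge0$. Equation (1) becomes $e(u^2,v^2)$, where

$$
e(p,q)=\tfrac\alpha2p^2-\gamma pq+\tfrac\beta2q^2+\tfrac4{15}(p+q)^{5/2}.
$$

The minority number is $N_2=N_*M$, with $M=\int v^2$ and $N_*=\beta^{5/2}/(\sqrt2\,\pi^2)$.

Far from the droplet the gas has density $n=\rho n_c$. It acts as a reservoir with chemical potential $\mu_g=\partial_pe(\rho,0)$, and an isolated minority atom has the polaron energy $\mu_p=\partial_qe(\rho,0)$. Put $w=u^2-\rho$, $q=v^2$ and $\sigma=w+q$. The energy density relative to the gas and to independent polarons is

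$$
\begin{aligned}
W(w,q)&=e(\rho+w,q)-e(\rho,0)-\mu_gw-\mu_pq\\
&=\tfrac\alpha2w^2-\gamma wq+\tfrac\beta2q^2+\mathcal L(\sigma)\\
&=\tfrac K2(q-\theta\sigma)^2+F(\sigma).
\end{aligned}
\tag{3}
$$

Here $\mathcal L''=\sqrt{\rho+\sigma}$, $\mathcal L(0)=\mathcal L'(0)=0$ and $F=\mathcal L-\sigma^2/2$. In particular $\mathcal L\ge0$ and $W(w,0)\ge0$.

A *state* is a pair $(u,v)$ with $\nabla u,\,w\in L^2(\mathbb R^3)$ and $v\in H^1(\mathbb R^3)$. Its energy is

$$
\mathcal E_\rho=T+U,\qquad T=\int b|\nabla u|^2+|\nabla v|^2,\qquad U=\int W .
\tag{4}
$$

Let $E_\rho(M)$ be the infimum at fixed $M>0$. A *droplet* is a state attaining it. Spreading $v$ in the unperturbed gas shows that $E_\rho(M)\le0$. At $\rho=0$ the states include all free-space configurations, with any number of majority atoms.

## III. Phase diagram of the immersed droplet

Set

$$
\epsilon=\max(1-\sqrt\rho,0),\qquad w_*=4(1-\theta)\epsilon,\qquad q_*=4\theta\epsilon .
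$$

We call a state *reduced* if $u$ and $v$ are radially nonincreasing, $0\le w\le w_*$ and $q\le q_*$. The following lemmas are proved in Appendix A. Below, $c$ and $C$ denote positive constants.

**Lemma 1.** *Let $0\le\rho\le\gamma^2$, $\bar w=\min(\max(w,0),w_*)$ and $\bar q=\min(q,q_*)$. For all $w\ge-\rho$ and $q\ge0$,*

$$
W(w,q)\ge W(\bar w,\bar q)+W(\min(w,0),0).
\tag{5}
$$

*Any state can be replaced by a reduced one without increasing $T$, $U$ or $M$.*

**Lemma 2.** *Consider reduced states with densities $\rho_j\to\rho<1$, bounded $M_j>0$ and nonpositive energies. Then $c\le T_j\le C$ and $w_j\le Cr^{-3/2}$. A subsequence converges almost everywhere to a reduced state whose $T$, $U$ and $M$ do not exceed the respective lower limits.*

### A. Binding threshold and order of the transition

**Theorem 1.** *For $n\ge n_c$ there is no droplet, and $E_\rho\equiv0$. For $0\le n<n_c$ there is a number $N_c(n)=N_*M_c(\rho)\in(0,\infty)$ with the following properties.*

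1. *$E_\rho(M)=0$ for $M\le M_c$, and $E_\rho(M)<0$ for $M>M_c$.*
2. *A droplet exists if and only if $M\ge M_c$, and it can be chosen reduced.*
3. *At $M=M_c$ its minority chemical potential, measured from $\mu_p$, is $\mu=-2T/(3M_c)<0$. The energy has a kink there.*

*Proof.* Let $\rho\ge1$. If $\sigma\ge0$, then $F\ge0$. If $\sigma<0$, then $(q-\theta\sigma)^2\ge\theta^2\sigma^2$ and $F\ge-\sigma^2/2$, so $W\ge\alpha\sigma^2/2$. Hence $\mathcal E_\rho\ge T>0$ for every state with $M>0$. We set $M_c=\infty$ in this case.

For $\rho<1$ define

$$
M_c=\inf_{U<0}\,M\,(T/|U|)^{3/2}.
\tag{6}
$$

This is finite, since $w=(1-\theta)q/\theta$ gives $W=F(q/\theta)<0$ for small $q>0$. By Lemma 1 the infimum may be restricted to reduced states. Equation (3) gives

$$
U\ge\frac\alpha4\int w^2-\frac{\gamma^2}{\alpha}\int v^4 .
\tag{7}
$$

For reduced states the Gagliardo-Nirenberg inequality then yields $-U\le C\int v^{10/3}\le CM^{2/3}T$, so $M_c>0$.

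By Eq. (6), every state satisfies

$$
\mathcal E_\rho\ge T\left[1-(M/M_c)^{2/3}\right].
\tag{8}
$$

Thus $E_\rho=0$ for $M\le M_c$, and it is not attained for $M<M_c$.

A dilation by $\lambda$ maps $(T,U,M)$ to $(\lambda T,\lambda^3U,\lambda^3M)$ and preserves the quotient in Eq. (6). For $M>M_c$, dilate a state with quotient below $M$ to number $M$. Its energy is negative. Lemmas 1 and 2, applied to a minimizing sequence, give a state with energy at most $E_\rho(M)<0$ and number $M'\in(0,M]$. If $M'<M$, dilating it to number $M$ would lower the energy below $E_\rho(M)$. It is therefore a droplet.

At $M=M_c$, take a reduced minimizing sequence for Eq. (6), dilated so that $T_j+U_j=0$ and $M_j\to M_c$. By Lemma 2 its limit has $U\le-c$, $T+U\le0$ and number at most $M_c$. Equation (8) forces equality in the last two relations.

A droplet satisfies

$$
b\Delta u=u\,\partial_wW,\qquad \Delta v=(\partial_qW-\mu)v .
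\tag{9}
$$

Multiplying $v$ by a constant and restoring $M$ by dilation gives $3\mu M=T+3U$. At threshold $U=-T$, which gives the stated $\mu$. Finally, $E_\rho(\lambda^3M_c)\le(\lambda-\lambda^3)T$ shows the kink. ∎

Dilating a droplet when $E_\rho(M')<0$ also gives the strict inequality

$$
E_\rho(M')>\frac{M'}{M}E_\rho(M)\qquad(0<M'<M,\ M>M_c),
\tag{10}
$$

which is trivial when $E_\rho(M')=0$. In particular, $E_\rho$ is nonincreasing.

The transition is also sharp as a function of the attraction. In physical units, $g_{12}$ enters Eq. (4) only through $g_{12}\int(n_1-n)n_2$. This integral is positive in a reduced threshold droplet, since otherwise $U\ge0$. Hence $N_c$, where finite, decreases strictly with $|a_{12}|$ at fixed $n$, $a_{11}$ and $a_{22}$.

### B. Dissolution in a dense gas

The relevant constant is the zero-energy threshold of the cubic-quintic equation,

$$
J_*=\inf\ \int Q^2\left(\frac{\int|\nabla Q|^2}{\int(\frac12Q^4-\frac13Q^6)}\right)^{3/2},
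$$

taken over $Q\in H^1$ with positive denominator. Truncation allows us to assume $0\le Q\le1$. Numerically $J_*\approx240$ [11], a value we use only for illustration. Define

$$
N_0=\frac{J_*}{2\sqrt2\,\pi^2}\left[\frac{a_{11}(a_{22}+|a_{12}|)}{a_{12}^2-a_{11}a_{22}}\right]^{5/2},\qquad
\Lambda=\frac{a_{22}(a_{11}+|a_{12}|)}{a_{11}(a_{22}+|a_{12}|)} .
$$

Equivalently, $N_0=N_*\theta^{5/2}J_*/2$ and $\Lambda=b(1-\theta)/\theta$.

**Theorem 2.** *For $0<n<n_c$,*

$$
\left(1-\frac\epsilon k\right)^2\le\frac{\epsilon^2N_c(n)}{N_0}\le\rho^{-1/4}\left(1+\frac{\Lambda w_*}{\sqrt\rho+w_*}\right)^{3/2}.
\tag{11}
$$

*In particular, as $n\to n_c$,*

$$
N_c(n)=\frac{4N_0}{(1-n/n_c)^2}\left[1+O(1-n/n_c)\right].
\tag{12}
$$

*Proof.* Put $\tau=q/\theta$ and consider the model potential $-c_1\tau^2/2+c_2\tau^3/12$ with kinetic energy $\int|\nabla v|^2$. The substitution $v^2=4\theta(c_1/c_2)Q^2$ shows that its threshold (6) equals

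$$
\frac{\theta^{5/2}\sqrt{c_2}}{2c_1^2}\,J_* .
\tag{13}
$$

For the lower bound, take a reduced state, so that $\sigma,\tau\in[0,4\epsilon]$. On this interval $F''=\sqrt{\rho+\sigma}-1$ is concave, with endpoint values $-\epsilon$ and $\epsilon$. It lies above its chord $-\epsilon+\sigma/2$, so

$$
F(\sigma)\ge P(\sigma):=-\tfrac\epsilon2\sigma^2+\tfrac1{12}\sigma^3 .
$$

Since $P''\ge-\epsilon$ and $|P'(\tau)|\le\epsilon\tau$, expanding about $\tau$ and minimizing over $\sigma$ gives

$$
W\ge\tfrac k2(\tau-\sigma)^2+P(\sigma)\ge P(\tau)-\frac{P'(\tau)^2}{2(k-\epsilon)}\ge-\frac{\epsilon_1}2\tau^2+\frac{\tau^3}{12},
\tag{14}
$$

where $\epsilon_1=\epsilon k/(k-\epsilon)$. Now drop the majority kinetic energy and use Eq. (13) with $(c_1,c_2)=(\epsilon_1,1)$.

For the upper bound, choose $w=(1-\theta)q/\theta$, so that $W=F(\tau)$. The tangent bound $F''\le-\epsilon+\sigma/(2\sqrt\rho)$ shows that $W$ is at most the model potential with $(c_1,c_2)=(\epsilon,\rho^{-1/2})$. Take $v^2=4\theta\epsilon\sqrt\rho\,Q^2$ with $Q\le1$. Then $w\le w_*\sqrt\rho$ and

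$$
b|\nabla u|^2=\frac{\Lambda w}{\rho+w}|\nabla v|^2\le\frac{\Lambda w_*}{\sqrt\rho+w_*}|\nabla v|^2 .
$$

Optimizing over $Q$ completes the proof. ∎

An inverse-square law is familiar from droplets stabilized by three-body forces near a tricritical point [10]. Here it follows from the two-component LHY functional, with the gas density as control parameter and a controlled error.

As an illustration, take $a_{11}=33.35a_0$, $\delta a=-5.2a_0$ and $N_2=4\times10^4$ from Ref. [4], and assume $a_{12}\simeq-53a_0$. Then $n_c\simeq3\times10^{15}\,\mathrm{cm}^{-3}$ and $N_0\simeq1.4\times10^3$. By Eq. (11), this cloud is bound at $n=0.45n_c$ and dissolved for $n\ge0.7n_c$. Weaker attraction lowers the density scale, since $n_c\propto\delta a^2$ for small $|\delta a|$.

### C. Majority atoms carried by the droplet

In a reduced droplet $n_1/n_2\ge b\rho/(4\theta\epsilon)$, which diverges as $n\to n_c$. The local locking ratio therefore fails. A locking law does survive for the excess number $\Delta N_1=\int(n_1-n)$, whose definition needs no cutoff radius.

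**Theorem 3.** *For $0<n<n_c$, every reduced droplet satisfies*

$$
-\frac{\epsilon}{(1-\theta)(k+\epsilon)}\le\frac{\Delta N_1}{\Lambda N_2}-1\le\frac{\epsilon+3\epsilon_1^2/(4\rho)}{(1-\theta)(k-\epsilon)} .
\tag{15}
$$

*Proof.* Test the first of Eqs. (9) with $\chi_R/u$, where $\chi_R$ is a smooth cutoff at radius $R$:

$$
\int\chi_R\,\partial_wW=b\int\chi_R|\nabla\ln u|^2+b\int\Delta\chi_R\,\ln(u/\sqrt\rho).
$$

The last term is $O(R^{-1/2}\|w\|_2)$, because $0\le\ln(u/\sqrt\rho)\le w/(2\rho)$. Since $\partial_wW+\gamma q\ge\alpha w\ge0$, letting $R\to\infty$ shows that $w$ is integrable. It also gives the sum rule

$$
k\left(\int\sigma-\frac M\theta\right)+\int F'(\sigma)=b\int|\nabla\ln u|^2 .
\tag{16}
$$

Here $|F'(\sigma)|\le\epsilon\sigma$, and the right side lies in $[0,T/\rho]$. Equation (14) gives $-W\le\frac34\epsilon_1^2\tau$, so $T\le-U\le3\epsilon_1^2M/(4\theta)$. Solve the resulting two inequalities for $\int\sigma$, and use

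$$
\frac{\Delta N_1}{\Lambda N_2}-1=\frac{\theta\int\sigma-M}{(1-\theta)M}.\qquad ∎
$$

As $\delta a\to0$, we have $\Lambda\to\sqrt{a_{22}/a_{11}}$ and $k^{-1}=O(|\delta a|)$. The shifted locking relation of the bulk liquid [6] thus holds for droplets of every size down to threshold, with relative error $O(|\delta a|)$ at fixed $\rho$.

## IV. Re-entrant binding in a dilute gas

Let $T_0>0$ be the infimum of $T$ over reduced threshold droplets at $\rho=0$. Let $\mu_0$ be the corresponding chemical potential $-2T_0/(3M_c(0))$, expressed in physical units.

**Theorem 4.** *As $n\to0$,*

$$
N_c(0)-N_c(n)=\frac{\hbar^2}{m|\mu_0|}\sqrt{\frac{2\pi n}{a_{11}\ln(n_c/n)}}\;[1+o(1)] .
\tag{17}
$$

The effect comes from the slowly decaying majority tail, which interferes constructively with the gas. Such tails are known for semilinear elliptic equations and for bosons bound by a fixed well [12]. We need a version that is uniform in $\rho$, proved in Appendix B.

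**Lemma 3.** *Put $y_0=\sqrt{b/(2\alpha)}$. For reduced threshold droplets with $\rho\le1/2$ and bounded $M$, there are uniform constants $c,C,r_0$ such that $v\le Ce^{-cr}$ and*

$$
u-\sqrt\rho\le\frac{y_0}{r}\left(t^{-1/2}+2t^{-1}\right),\qquad t=\ln(r/r_0)>0 .
\tag{18}
$$

*At $\rho=0$, moreover, $r\sqrt{\ln r}\,u(r)\to y_0$.*

*Proof of Theorem 4.* Fix $0<\kappa<1$ and set

$$
y=\sqrt{\frac{b}{\alpha\ln(1/\rho)}},\qquad R=\frac{\kappa y}{\sqrt\rho},\qquad \delta=8\pi b\,y\sqrt\rho .
$$

We transplant a reduced threshold droplet from density $\rho_1$ to density $\rho_2$, where $(\rho_1,\rho_2)$ is $(0,\rho)$ or $(\rho,0)$. Let $A_i=R\,[u(R)-\sqrt{\rho_i}]$. Keep $v$ everywhere, keep $u$ for $r<R$, and replace $u$ for $r>R$ by

$$
\sqrt{\rho_2}+\frac{A_2}{r}\,e^{-\sqrt\rho\,(r-R)} .
$$

Since $\ln R\sim\frac12\ln(1/\rho)$, Lemma 3 gives $0\le A_1\le y[1+o(1)]$ and $A_2=O(y)$. If $\rho_1=0$, it gives $A_1=y[1+o(1)]$. The energy changes as follows.

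*Interior.* The two potentials (3) differ by at most $C\rho(u^2+v^2+\rho)$. Using $u\le\sqrt\rho+C/(1+r)$, the integral of this difference is at most $C\rho(1+R+\rho R^3)\le C\kappa\delta$ for small $\rho$.

*Exterior potential energy.* Replacing $W(w,q)$ by $W(w,0)$ causes an error exponentially small in $R$. The old contribution is then nonnegative. The new one is at most

$$
C\int_{r>R}w^2\le C\left(A_2^4/R+A_2^2\sqrt\rho\right)=o(\delta).
$$

*Exterior kinetic energy of $u$.* The old contribution is at least $4\pi bA_1^2/R$, the value for a harmonic function. The new one equals $4\pi bA_2^2(1/R+\sqrt\rho/2)$.

The old state has zero energy, and $(A_2^2-A_1^2)/R=2A_1(\sqrt{\rho_1}-\sqrt{\rho_2})+\kappa y\sqrt\rho$. The new energy therefore obeys

$$
\mathcal E'\le8\pi bA_1(\sqrt{\rho_1}-\sqrt{\rho_2})+[C\kappa+o(1)]\delta ,
\tag{19}
$$

with $C$ independent of $\kappa$. If $T'$ is the new kinetic energy, Eq. (6) gives

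$$
M_c(\rho_2)\le M_c(\rho_1)\,(1-\mathcal E'/T')^{-3/2}.
\tag{20}
$$

First take $\rho_1=0$. Then $\mathcal E'\le-[1-C\kappa-o(1)]\delta$ and $T'\to T$. Letting $\kappa\to0$ and optimizing over the initial droplet gives

$$
\liminf_{\rho\to0}\frac{M_c(0)-M_c(\rho)}{\delta}\ge\frac{3M_c(0)}{2T_0}.
\tag{21}
$$

In particular $M_c(\rho)<M_c(0)$ for small $\rho$, so Lemma 3 applies uniformly when $\rho_1=\rho$.

In that case $\mathcal E'\le[1+C\kappa+o(1)]\delta$. By Lemma 2, any sequence of these droplets with $\rho\to0$ has a subsequential limit with $U<0$, $T+U\le0$ and $M\le M_c(0)$. By Eq. (8) this limit is a threshold droplet at $\rho=0$. The transplant leaves any fixed ball unchanged for small $\rho$, so $\liminf T'\ge T_0$. Equation (20) now shows that the upper limit in Eq. (21) is at most $3M_c(0)/(2T_0)$. Restoring units gives Eq. (17). ∎

Theorems 2 and 4 imply re-entrance. Choose $n'$ with $N_c(n')<N_c(0)$, and let $N_2$ lie between these two numbers. By Eq. (8), this cloud has positive energy in free space, however many majority atoms accompany it. It is also unbound in a sufficiently dilute gas. It forms a droplet at $n=n'$, and it dissolves again before $n$ reaches $n_c$.

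## V. Harmonic traps and hard spheres

We now fix both atom numbers and add a confining potential $V\ge0$, possibly with hard walls. Define

$$
\Omega[u,v]=\int b|\nabla u|^2+|\nabla v|^2+V(bu^2+v^2)+e(u^2,v^2)-\mu_gu^2-\mu_pv^2 .
$$

Let $\eta\ge0$ minimize $\Omega[\cdot,0]$. It is the pure majority ground state with chemical potential $\mu_g$, so $\rho$ is its Thomas-Fermi density where $V=0$. We fix the majority number through $M_1=\int\eta^2$. The energy of adding the minority atoms, measured from $\mu_pM$, is

$$
E_V(M)=\inf\left\{\Omega[u,v]:\int u^2=M_1,\ \int v^2=M\right\}-\Omega[\eta,0].
$$

By a *wide trap* we mean the limit $L\to\infty$, at fixed $\rho$, of a hard sphere of radius $L$ or of $V=L^{-2}\sum_i\omega_i^2x_i^2$ with any fixed $\omega_i>0$.

**Theorem 5.** *Let $0<\rho\le\gamma^2$. In every trap, $E_V(M)\ge E_\rho(M)$. In a wide trap $E_V(M)\to E_\rho(M)$, and the ground states $(u_L,v_L)$ behave as follows.*

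1. *If $M<M_c$, the number of minority atoms in any ball of fixed radius tends to zero, uniformly in the position of the ball.*
2. *If $M>M_c$, then after translations and along a subsequence, $v_L$ converges in $L^2$ to the minority field of a droplet.*

The restriction $\rho\le\gamma^2$ reads $na_{11}^3\le\pi a_{12}^2/(256a_{22}^2)$. It includes all densities up to $4n_c$.

*Proof. Lower bound.* We have $e-\mu_gu^2-\mu_pv^2=W(w,q)-W(-\rho,0)$. Put $\underline u=\min(u,\sqrt\rho)$, $\bar u=\sqrt{\rho+\bar w}$ and $\bar v=\sqrt{\bar q}$. Equation (5) and $V\ge0$ give

$$
\Omega[u,v]\ge\Omega[\underline u,0]+\mathcal E_\rho[\bar u,\bar v]+\int|\nabla(v-\bar v)|^2 .
\tag{22}
$$

The first term on the right is at least $\Omega[\eta,0]$. The second is at least $E_\rho(M)$, because $E_\rho$ is nonincreasing.

*Upper bound.* Truncation shows that $\eta\le\sqrt\rho$. Fix $A<\sqrt\rho$, and let $\chi$ be the lowest Dirichlet mode of a large ball, normalized to one at its center. If the ball and then $L$ are large enough, every $A'\chi$ with $0<A'\le A$ is a strict subsolution of the equation for $\eta$. Small multiples of $\chi$ have $\Omega<0$, so $\eta>0$. Increasing $A'$ and applying the maximum principle gives $\eta\ge A\chi$. Hence $\eta\to\sqrt\rho$ locally uniformly, and in $C^1$ by its equation. In particular $M_1\to\infty$.

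Take a state of number $M$ for which $\phi=u-\sqrt\rho$ and $v$ are smooth and compactly supported. Such states approach $E_\rho(M)$ by density in $H^1$. Set $u_L=c_L\eta(1+\phi/\sqrt\rho)$, where $c_L^2=1+O(1/M_1)$ restores the majority number. Stationarity of $\eta$ and $\eta^2\le\rho$ give

$$
\Omega[c_L\eta,0]-\Omega[\eta,0]=O\big((c_L^2-1)^2M_1\big)\to0 .
$$

The difference $\Omega[u_L,v]-\Omega[c_L\eta,0]$ involves only a fixed ball and tends to $\mathcal E_\rho[u,v]$. Thus $E_V\to E_\rho$.

*Localization.* For ground states, Eq. (22) now implies $\mathcal E_\rho[\bar u_L,\bar v_L]\to E_\rho(M)$ and $\|\nabla(v_L-\bar v_L)\|_2\to0$. If $M<M_c$, Eq. (8) gives $\|\nabla v_L\|_2\to0$. Statement 1 follows from the Sobolev inequality.

If $M>M_c$, Eq. (7) shows that $(\bar u_L-\sqrt\rho,\bar v_L)$ is bounded in $H^1\cap L^\infty$ and that $\int\bar v_L^4\ge c$. A bounded sequence in $H^1$ that does not vanish in $L^4$ has, after translations, a nonzero weak subsequential limit [13]. Let the limiting state have number $M'\in(0,M]$ and energy $\mathcal E_\infty$.

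On bounded sets, the gradient of $W$ with respect to $(u-\sqrt\rho,v)$ is bounded by a constant times the size of these variables. The Brezis-Lieb lemma [13] therefore splits the energy and the number into those of the limit and of the remainder, up to $o(1)$. By Eq. (10), the remainder has energy at least $(1-M'/M)E_\rho(M)+o(1)$. Hence $\mathcal E_\infty\le(M'/M)E_\rho(M)$. By Eq. (10) again, $M'=M$ and the limit is a droplet. The $v_L$ have the same weak limit and the same norm as this limit, so they converge strongly. ∎

The gradual crossover reported in Ref. [4] therefore sharpens into a first-order transition as the trap widens at fixed gas density.

## VI. Conclusions and perspectives

We have established the phase diagram of a finite droplet in a gas of its majority component. A single threshold $N_c(n)$ separates droplets from dissolved polarons. It first decreases according to Eq. (17) and eventually diverges according to Eq. (12). The locking law holds for the excess majority atoms within the bounds (15). These conclusions carry over to the minority ground state in wide traps.

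All results concern ground states of the functional (1), and we have not derived them from the many-body problem. At intermediate densities we have the bounds (11) rather than an exact value of $N_c$, so the depth of its minimum remains open. Uniqueness, metastable droplets below $N_c$, and three-body losses are also not addressed. Varying the majority number in a box at fixed $N_2$ would test the predicted re-entrance.

## Appendix A: Reduction to bounded radial states

*Proof of Lemma 1.* Put $\sigma_*=w_*+q_*=4\epsilon$ and $s_*=\rho+\sigma_*$. For $\rho\le1$ we have $s_*=(1+\epsilon)^2$ and $F'(\sigma_*)=4\epsilon^3/3$. For $\rho\ge1$ we have $s_*=\rho$ and $F'(\sigma_*)=0$. In both cases $1\le\sqrt{s_*}\le\gamma$. Since $F''=\sqrt{\rho+\sigma}-1$,

$$
F'(\sigma)\ge-(\sqrt{s_*}-1)\max(\sigma_*-\sigma,0).
$$

With $z=(1-\theta)q-\theta w$, which vanishes at $(w_*,q_*)$, the derivatives are

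$$
\partial_wW=-K\theta z+F',\qquad \partial_qW=K(1-\theta)z+F'.
$$

There are three cases.

- If $w\ge w_*$ and $q\le q_*$, then $\partial_wW\ge(\gamma-\sqrt{s_*})(q_*-q)\ge0$.
- If $q\ge q_*$ and $w\le w_*$, then $\partial_qW\ge(\gamma-\sqrt{s_*})(w_*-w)\ge0$.
- If $w\ge w_*$ and $q\ge q_*$, then $W\ge F(\sigma)\ge F(\sigma_*)=W(w_*,q_*)$.

Truncating $w$ at $w_*$ and $q$ at $q_*$ therefore does not increase $W$. On the remaining rectangle,

$$
\partial_w\partial_qW=\sqrt{\rho+\sigma}-\gamma\le0 .
\tag{A1}
$$

For $w<0$ this gives $W(w,q)\ge W(0,q)+W(w,0)$, which proves Eq. (5). These truncations also do not increase $T$ or $M$.

For $w,q\ge0$ in the rectangle, write

$$
W(w,q)=W(w,0)+W(0,q)-\int_0^w\!\!\int_0^q\left(\gamma-\sqrt{\rho+\xi+\xi'}\right)d\xi'\,d\xi .
$$

Symmetric decreasing rearrangement of $u-\sqrt\rho$ and $v$ preserves $M$ and the integrals of the first two terms. It cannot decrease the volume of $\{w>\xi\}\cap\{q>\xi'\}$, so it does not increase $U$. It does not increase $T$, by the Pólya-Szegő inequality [13]. ∎

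*Proof of Lemma 2.* Equation (7) and $\mathcal E\le0$ give $T+\frac\alpha4\int w^2\le C\int v^4$. The right side is at most $CM$, since $v$ is bounded. It is also at most $CM^{1/2}T^{3/2}$ by the Gagliardo-Nirenberg inequality. Thus $T$ is bounded above and below, and $\int w^2$ is bounded.

Radial monotonicity gives $w\le C\min(1,r^{-3/2})$ and $q\le C\min(1,r^{-3})$. Helly's selection theorem provides a subsequence converging almost everywhere, and $\int wq$ converges by dominated convergence. The other terms in the second line of Eq. (3) are nonnegative, so Fatou's lemma applies to them and to $M$. The kinetic energy is weakly lower semicontinuous. ∎

## Appendix B: Tails of the threshold droplets

By Lemma 2, $\mu=-2T/(3M)\le-c$ and $\partial_qW\ge-\gamma w\ge-Cr^{-3/2}$. Equation (9) then gives $\Delta v\ge cv/2$ outside a fixed ball. The maximum principle yields uniform exponential decay of $v$.

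Let $\phi=u-\sqrt\rho\ge0$. Since $uw\ge\phi^3$, $\mathcal L'\ge0$ and $u\le2$, Eq. (9) gives

$$
b\Delta\phi\ge\alpha\phi^3-2\gamma q .
$$

Let $Y$ be the right side of Eq. (18). Using $\alpha/b=1/(2y_0^2)$, direct differentiation gives

$$
r^3\Delta Y=y_0\left(\tfrac12t^{-3/2}+2t^{-2}+\tfrac34t^{-5/2}+4t^{-3}\right),
$$

$$
\frac\alpha b\,r^3Y^3=y_0\left(\tfrac12t^{-3/2}+3t^{-2}+6t^{-5/2}+4t^{-3}\right).
$$

Hence $b\Delta Y\le\alpha Y^3-by_0/(r^3t^2)$. Choose $r_0\ge3$ so that $2\gamma q\le by_0/(r^3\ln^2r)$ for $r\ge r_0$, and note that $t\le\ln r$. The function $Y$ diverges at $r_0$, and both $Y$ and $\phi$ vanish at infinity. At a positive maximum of $\phi-Y$ we would have

$$
0\ge b\Delta(\phi-Y)\ge\alpha(\phi^3-Y^3)>0 .
$$

This is impossible, which proves Eq. (18).

Now let $\rho=0$. Since $U<0$, the field $u$ is not identically zero, and so it is positive by Eq. (9). Equation (A1) gives $b\Delta u\le\alpha u^3+\frac23u^4$. For $0<y'<y_0$ and $t_0\ge1$, put

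$$
Z=\frac{y'}{r\sqrt{\ln r+t_0}} .
$$

Then $b\Delta Z\ge bZ^3/(2y'^2)\ge\alpha Z^3+\frac23Z^4$ for $r\ge r_1$, with $r_1$ independent of $t_0$. Choose $t_0$ so large that $Z(r_1)\le u(r_1)$. The same maximum argument gives $u\ge Z$ for $r\ge r_1$. Letting $y'\to y_0$ and using Eq. (18) completes the proof of Lemma 3. ∎
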